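# Adding displacements: a short proof of the Fang–Imkeller–Zhang flow theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Imkeller and Zhang proved that a stochastic differential equation generates a global flow of homeomorphisms when its coefficients and their derivatives grow logarithmically. We deduce this in about a page from the classical case of compactly supported coefficients, whose short proof is also included. The flow of the equation truncated at radius $n$ moves no point by as much as $n/4$ once $n$ is large. Hence the truncated flows and their inverses are eventually constant on compact sets. The proof needs only locally Lipschitz coefficients and allows polynomial growth. A separate section recovers the Wong–Zakai theorem of the same paper.

## 1. Introduction

Let $w$ be a Brownian motion in $\mathbb R^N$. Let $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times N}$ be locally Lipschitz, and consider the Itô equation

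$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dw_t,\qquad X_0=x. \tag{1}$$

We say that (1) *generates a global flow* if its solutions exist for all $t\ge0$ and have a version $X_t(x)$ with the following property. Almost surely, every $X_t$ is a bijection of $\mathbb R^d$, and both $X_t(x)$ and $X_t^{-1}(x)$ are continuous in $(t,x)$. In particular, outside a single null set, all the maps $X_t$ are homeomorphisms. The two-parameter flow is then $X_t\circ X_s^{-1}$.

The Stratonovich equation

$$dX_t=A_0(X_t)\,dt+\sum_{i=1}^N A_i(X_t)\circ dw^i_t \tag{2}$$

is equation (1) with $\sigma=(A_1,\dots,A_N)$ and $b=A_0+\frac12\sum_{i=1}^N(\nabla A_i)A_i$.

**Theorem A** (Fang, Imkeller and Zhang [4]). *Let $A_0\in C^1$ and $A_1,\dots,A_N\in C^2$. Suppose that, as $|x|\to\infty$,*

$$|A_0|+|\nabla A_0|=O(\log|x|),\qquad |A_i|+|\nabla A_i|+|\nabla^2A_i|=O\big(\sqrt{\log|x|}\big)\quad(1\le i\le N).$$

*Then (2) generates a global flow.*

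Let $B_R$ be the closed ball of radius $R$ about the origin. Say that $(b,\sigma)$ has *size at most $L$* on a set $U$ if, for all $x,y\in U$,

$$|b(x)|\le L,\quad |b(x)-b(y)|\le L|x-y|,\quad |\sigma(x)|\le\sqrt L,\quad |\sigma(x)-\sigma(y)|\le\sqrt L\,|x-y|.$$

Matrices carry the Hilbert–Schmidt norm. We prove the following.

**Theorem 1.** *Let $0\le\alpha<1$. If $(b,\sigma)$ has size $O(R^\alpha)$ on $B_R$ as $R\to\infty$, then (1) generates a global flow.*

Theorem A is a special case. Indeed, for equation (2),

$$|b|\le|A_0|+\sum_{i=1}^N|\nabla A_i||A_i|,\qquad |\nabla b|\le|\nabla A_0|+\sum_{i=1}^N\big(|\nabla^2A_i||A_i|+|\nabla A_i|^2\big),$$

so its hypotheses give size $O(\log R)$ on $B_R$.

Theorem 1 fails for every $\alpha>1$, since solutions of $\dot x=(1+x^2)^{\alpha/2}$ explode. Some control of the Lipschitz constants is also needed, because bounded smooth coefficients need not generate a global flow [7].

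### Previous proofs

For globally Lipschitz coefficients the flow theorem is due to Kunita; see [5]. The proof in [4] estimates moments of the one-point and two-point motions, with explicit dependence on the Lipschitz constants. It does this for the equation and again for its Wong–Zakai approximations. It then combines two truncations with Moulinier's limit theorem [10] to prove convergence, from which Theorem A is deduced.

Earlier, Li [6] had used moments of the derivative flow to prove *strong completeness*, that is, the existence of a jointly continuous global version of the solution. For smoother coefficients, applying her result to both the equation and its dual gives a global flow.

Zhang [13] gave Lyapunov criteria for strong completeness and for flows of diffeomorphisms. Further criteria for strong completeness are due to Cox, Hutzenthaler and Jentzen [2] and to Scheutzow and Schulze [12]. These arguments control the two-point motion by exponential moments of the local Lipschitz constant along the solution.

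The shortest of them that I know is in [12] and rests on a stochastic Gronwall lemma. It gives continuity, but not injectivity or surjectivity. To reach Theorem A by that route, one must also redo the rest of Kunita's proof with unbounded Lipschitz constants, or identify the inverse through a dual equation.

More recently, Li and Ying [8] proved strong completeness by rough paths. They assume $\sigma\in C^3$ and allow $\sigma$ and its first two derivatives to grow like $|x|^{1/2-\varepsilon}$.

### What is new

The contribution is the proof. I do not claim the growth range as new for strong completeness: that part of Theorem 1 follows from the Lyapunov criteria above, even for $\alpha=1$.

We estimate the *displacement* $\sup_x|f(x)-x|$ of a truncated flow. It has two properties that Lipschitz constants lack.

- **It is subadditive under composition.** The resulting bound is linear in the size of the coefficients. There is no exponential factor to offset by a tail estimate.
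- **It is the same for $f$ and $f^{-1}$.** One bound therefore removes the truncation from both the flow and its inverse.

Non-explosion, continuity, injectivity and surjectivity thus pass to the limit together. No moment of the solution of (1) is estimated. The proof uses no Lyapunov function, stochastic Gronwall lemma, derivative flow, dual equation, compactification or approximation of the noise.

Truncation is standard and is used in [4]. Our Lemma 2 is a crude relative of the theorem of Cranston, Scheutzow and Steinsaltz [3] that flows with bounded Lipschitz coefficients spread sets at most linearly in time. We accept the loss of a small power of the radius, as in the spatial estimates of [9], and this makes the proof very short. Other arguments against explosion based on short time steps or on tracking balls appear in [8] and [1]. None of these results is used below.

## 2. Proof of Theorem 1

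Write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$. We use pathwise uniqueness, the Burkholder–Davis–Gundy (BDG) and Gronwall inequalities, and two textbook facts.

**Kolmogorov's criterion** ([5, Theorem 1.4.1], [11, Theorem I.2.1]). *Let $Q\subset\mathbb R^d$ be a unit cube, $0<\gamma\le1$ and $p>d/\gamma$. Let $F(x)$, $x\in Q$, be random elements of a separable Banach space with*

$$\|F(x)\|_p\le M,\qquad \|F(x)-F(y)\|_p\le M|x-y|^\gamma .$$

*Then $F$ has a version that is Hölder continuous of every order less than $\gamma-d/p$, and $\|\sup_Q|F|\|_p\le C_{d,p,\gamma}M$.*

**The compactly supported case of Kunita's theorem.** *If $b$ and $\sigma$ are Lipschitz and compactly supported, then (1) generates a global flow.* A proof is given in Section 3.

**Lemma 2.** *Let $L,R,T\ge1$ and $p\ge2d$. Suppose $(b,\sigma)$ has size at most $L$ on $\mathbb R^d$ and vanishes outside $B_R$. Then*

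$$\Big\|\sup_{t\le T,\ x\in\mathbb R^d}|X_t(x)-x|\Big\|_p\le C\,TL\,R^{d/p},\qquad C=C(d,N,p).$$

*Proof.* By Brownian scaling, $X_{t/L}$ solves an equation with coefficients $(b/L,\sigma/\sqrt L)$. Replacing $T$ by $TL$, we may assume $L=1$.

First consider the time interval $[0,1]$. The coefficients are bounded by $1$ and $1$-Lipschitz, so BDG and Gronwall give the usual estimates

$$\Big\|\sup_{t\le1}|X_t(x)-x|\Big\|_p\le C,\qquad \Big\|\sup_{t\le1}|X_t(x)-X_t(y)|\Big\|_p\le C|x-y|.$$

Apply Kolmogorov's criterion to $F(x)=(X_t(x)-x)_{t\le1}$, with values in $C([0,1];\mathbb R^d)$. It gives $\mathbb E\sup_Q|F|^p\le C$ for every unit cube $Q$. Points outside $B_R$ do not move, and $CR^d$ unit cubes cover $B_R$. Summing over these cubes,

$$\mathbb E\sup_{t\le1,\ x\in\mathbb R^d}|X_t(x)-x|^p\le CR^d. \tag{3}$$

For an integer $k\ge0$, let $X^{(k)}$ be the flow driven by $w_{k+\cdot}-w_k$, and put

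$$\delta_k=\sup_{t\le1,\ x\in\mathbb R^d}|X^{(k)}_t(x)-x|.$$

By uniqueness and continuity, almost surely $X_{k+t}=X^{(k)}_t\circ X_k$ for all $k$ and $t$. Hence

$$\sup_{t\le T,\ x\in\mathbb R^d}|X_t(x)-x|\le\delta_0+\dots+\delta_{\lceil T\rceil-1}.$$

By (3), each term has $L^p$ norm at most $CR^{d/p}$. ∎

*Proof of Theorem 1.* Let $\chi_n:\mathbb R^d\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B_n$ and to $0$ outside $B_{n+1}$. The pair $(\chi_nb,\chi_n\sigma)$ has size $O(n^\alpha)$ on $\mathbb R^d$. Let $X^n$ be its flow. Fix an integer $T\ge1$ and put

$$D_n=\sup_{t\le T,\ x\in\mathbb R^d}|X^n_t(x)-x|.$$

By Lemma 2 and Markov's inequality, for every $p\ge2d$,

$$\mathbb P(D_n\ge n/4)=O\big(n^{d-(1-\alpha)p}\big). \tag{4}$$

For large $p$ this is summable. So almost surely $D_n<n/4$ for all large $n$.

By pathwise uniqueness, almost surely, for all rational $x$ and all $m\ge n$, the paths $X^m(x)$ and $X^n(x)$ agree until $X^n(x)$ leaves $B_n$. Suppose $D_n<n/4$. Then no path of $X^n$ starting in $B_{n/2}$ leaves $B_n$ by time $T$. By continuity in $x$,

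$$X^m_t=X^n_t\quad\text{on }B_{n/2}\qquad(m\ge n,\ t\le T). \tag{5}$$

The inverse $(X^n_t)^{-1}$ also moves points by less than $n/4$, so it maps $B_{n/4}$ into $B_{n/2}$. Hence (5) gives

$$(X^m_t)^{-1}=(X^n_t)^{-1}\quad\text{on }B_{n/4}\qquad(m\ge n,\ t\le T).$$

Since $T$ was arbitrary, almost surely both sequences $X^n_t(x)$ and $(X^n_t)^{-1}(x)$ are eventually independent of $n$ on each compact set of pairs $(t,x)$. Their limits are therefore jointly continuous and, for each $t$, inverse to each other.

Let $X=\lim X^n$. For each fixed $x$, the process $X(x)$ agrees with $X^n(x)$ until the latter leaves $B_n$, so it solves (1) up to that time. These exit times tend to infinity. Thus $X$ is a global flow for (1). ∎

This proves Theorem A.

## 3. The compactly supported case

We prove the classical fact used above, so that the argument depends on no theorem about flows. The use of positive and negative moments follows Kunita [5]. No novelty is claimed here.

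Suppose $(b,\sigma)$ has size at most $L$ on $\mathbb R^d$ and vanishes outside a ball. Fix $T$. For $x\ne y$ put $Z_t=X_t(x)-X_t(y)$. Until $Z$ hits zero, Itô's formula gives

$$\log|Z_t|=\log|x-y|+M_t+V_t,\qquad \langle M\rangle_t\le Lt,\quad |V_t|\le2Lt,$$

where $M$ is a continuous martingale starting at $0$. The right side is almost surely bounded on bounded time intervals, so $Z$ never hits zero. The bound on $\langle M\rangle$ gives $\sup_{t\le T}|M_t|$ Gaussian tails, uniformly in $x$ and $y$. Hence, for every real $q$,

$$\mathbb E\sup_{t\le T}|X_t(x)-X_t(y)|^q\le C_{q,L,T}\,|x-y|^q. \tag{6}$$

*Continuity.* Take $q=4d$ in (6). Kolmogorov's criterion gives a version for which $x\mapsto X_\cdot(x)\in C([0,T];\mathbb R^d)$ is locally $\frac12$-Hölder.

*Injectivity.* Take $q=-4d$ in (6). By Fubini's theorem, the function

$$(x,y)\longmapsto\sup_{t\le T}\Big(\frac{|x-y|}{|X_t(x)-X_t(y)|}\Big)^{4d}$$

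is almost surely locally integrable on $\mathbb R^{2d}$. Suppose $X_t(a)=X_t(a')$ for some $t\le T$ and $a\ne a'$. By Hölder continuity, the function is then at least $c\,|(x,y)-(a,a')|^{-2d}$ near $(a,a')$, with $c>0$. This contradicts local integrability.

*Surjectivity.* Each $X_t$ is the identity outside the ball. For any $y$, the map $x\mapsto y+x-X_t(x)$ is therefore continuous and bounded. By Brouwer's theorem it has a fixed point $x$, and then $X_t(x)=y$.

Finally, $(t,x)\mapsto(t,X_t(x))$ is a continuous bijection of $[0,T]\times\mathbb R^d$ that is the identity outside a compact set. Its inverse is therefore continuous. ∎

## 4. The Wong–Zakai approximation

In [4], Theorem A is derived from an approximation result, Theorem 3.4 there. We did not need that result, but we can recover it.

Put $G_{ik}=(\nabla A_i)A_k$ for $1\le i\le N$ and $0\le k\le N$. Let $\varphi_n:\mathbb R^d\to[0,1]$ be smooth, equal to $1$ on $B_n$ and to $0$ outside $B_{n+2}$, with first and second derivatives bounded uniformly in $n$. Let $w^n$ be the piecewise linear interpolation of $w$ with mesh $2^{-n}$. Let $z^n_t(x)$ solve

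$$\dot z_t=\varphi_n(z_t)\Big(A_0(z_t)+\sum_{i=1}^NA_i(z_t)\,\dot w^{n,i}_t\Big),\qquad z_0=x. \tag{7}$$

**Theorem 3.** *Let $A_0\in C^1$ and $A_1,\dots,A_N\in C^2$. Suppose all $A_k$, $\nabla A_k$ and $\nabla G_{ik}$ are $O(|x|^\beta)$ at infinity, where $0\le\beta<1/4$. Then (2) generates a global flow $X$, and for all $r>0$ and $p\ge1$,*

$$\lim_{n\to\infty}\mathbb E\sup_{t\le1,\ |x|\le r}|z^n_t(x)-X_t(x)|^p=0.$$

Hypothesis (H) of [4] bounds the same quantities by powers of $\log|x|$, so this contains [4, Theorem 3.4]. We first prove a rough quantitative form of the classical Wong–Zakai theorem, by the usual comparison with the Euler scheme.

**Lemma 4.** *Suppose the fields $A_k$ and $G_{ik}$ are compactly supported, bounded by $\Lambda\ge1$ and $\Lambda$-Lipschitz. Let $Y$ be the flow of (2). Let $z$ solve (7) without the factor $\varphi_n$, with mesh $h=2^{-n}\le\Lambda^{-2}$. Then for $p\ge4d$,*

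$$\Big\|\sup_{t\le1,\ |x|\le r}|z_t(x)-Y_t(x)|\Big\|_p\le Ce^{C\Lambda^2}h^{1/8},\qquad C=C(d,N,p,r).$$

*Proof.* Write $K$ for any constant of the form $Ce^{C\Lambda^2}$. Put

$$t_j=jh,\qquad\Delta^0_j=h,\qquad\Delta^i_j=w^i_{t_{j+1}}-w^i_{t_j},\qquad\xi_j=\sum_{k=0}^N|\Delta^k_j|.$$

These increments are independent of the past at time $t_j$. For every finite $q$ we have $\|\xi_j\|_q\le C_q\sqrt h$ and $\|e^{\Lambda\xi_j}\|_q\le C_q$.

For $t\in[t_j,t_{j+1}]$, the differential equation gives

$$|z_t-z_{t_j}|\le\Lambda\xi_j,\qquad|z_t(x)-z_t(y)|\le e^{\Lambda\xi_j}|z_{t_j}(x)-z_{t_j}(y)|. \tag{8}$$

By Taylor's formula, $z_{t_{j+1}}-z_{t_j}=\sum_{i\ge1}A_i(z_{t_j})\Delta^i_j+\rho_j$, where

$$\rho_j=\int_0^1\Big[hA_0+(1-s)\sum_{i\ge1,\,k\ge0}\Delta^i_j\Delta^k_j\,G_{ik}\Big](z_{t_j+sh})\,ds. \tag{9}$$

We use the following observation twice. Let $(e_j)_{0\le j\le1/h}$ be an adapted sequence in $L^p$ with $e_{j+1}-e_j=\mu_j+\nu_j$. Suppose the $\mu_j$ are martingale differences and

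$$h^{-1/2}\|\mu_j\|_p+h^{-1}\|\nu_j\|_p\le C\Lambda\|e_j\|_p+\eta. \tag{10}$$

Put $u_m=\|\max_{j\le m}|e_j|\|_p^2$. The Burkholder and Minkowski inequalities give

$$u_m\le Cu_0+C\sum_{j<m}\big(\|\mu_j\|_p^2+h^{-1}\|\nu_j\|_p^2\big)\le C(u_0+\eta^2)+C\Lambda^2h\sum_{j<m}u_j.$$

By the discrete Gronwall inequality,

$$\big\|\max_j|e_j|\big\|_p\le K(\|e_0\|_p+\eta). \tag{11}$$

*Two starting points.* Take $e_j=z_{t_j}(x)-z_{t_j}(y)$ and $\nu_j=\rho_j(x)-\rho_j(y)$. By (8) and (9),

$$|\mu_j|\le\Lambda\xi_j|e_j|,\qquad|\nu_j|\le\Lambda(h+\xi_j^2)e^{\Lambda\xi_j}|e_j|.$$

By independence, (10) holds with $\eta=0$, for both exponents $p$ and $2p$. Also $\max_j\xi_j\le1+2N\sup_{t\le1}|w_t|$, so $\|\max_je^{\Lambda\xi_j}\|_{2p}\le K$. Now (8), (11) and Cauchy–Schwarz give

$$\Big\|\sup_{t\le1}|z_t(x)-z_t(y)|\Big\|_p\le K|x-y|.$$

The same bound holds for $Y$ by BDG and Gronwall, since $\sigma$ and $b=A_0+\frac12\sum_iG_{ii}$ are $C\Lambda$-Lipschitz.

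*One starting point.* For both $U=z(x)$ and $U=Y(x)$ we have

$$U_{t_{j+1}}-U_{t_j}=\sum_{i\ge1}A_i(U_{t_j})\Delta^i_j+h\,b(U_{t_j})+\mu'_j+\nu'_j,$$

where the $\mu'_j$ are martingale differences, $\|\mu'_j\|_p\le C\Lambda^2h$ and $\|\nu'_j\|_p\le C\Lambda^2h^{3/2}$. For $Y$ this follows from BDG and the bound $\|Y_t-Y_{t_j}\|_p\le C\Lambda\sqrt h$ on $[t_j,t_{j+1}]$. For $z$, take

$$\mu'_j=\tfrac12\sum_{i,k\ge1}G_{ik}(z_{t_j})\big(\Delta^i_j\Delta^k_j-h\mathbf 1_{i=k}\big).$$

Replacing $z_{t_j+sh}$ by $z_{t_j}$ in (9) and using (8) then gives $|\nu'_j|\le\Lambda^2(h+\xi_j^2)\xi_j+\Lambda h\xi_j$, as required.

Hence $e_j=z_{t_j}(x)-Y_{t_j}(x)$ satisfies (10) with $\eta=C\Lambda^2\sqrt h$, and $e_0=0$. By (11), $\|\max_j|e_j|\|_p\le K\sqrt h$.

The oscillation of $z(x)$ or $Y(x)$ over one step has $L^p$ norm at most $C\Lambda\sqrt h$. The largest of the $1/h$ oscillations therefore has norm at most $C\Lambda h^{1/2-1/p}\le C\Lambda h^{1/4}$.

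*Conclusion.* The field $F(x)=z_\cdot(x)-Y_\cdot(x)$, with values in $C([0,1];\mathbb R^d)$, thus satisfies $\|F(x)\|_p\le Kh^{1/4}$ and

$$\|F(x)-F(y)\|_p\le K\min\big(h^{1/4},|x-y|\big)\le Kh^{1/8}|x-y|^{1/2}.$$

Apply Kolmogorov's criterion with $\gamma=\frac12$ on finitely many unit cubes covering $B_r$. ∎

*Proof of Theorem 3.* The Itô coefficients have size $O(R^{2\beta})$ on $B_R$, so Theorem 1 gives the flow $X$. We may assume $p\ge4d$. All suprema below are over $t\le1$ and $|x|\le r$.

Let $Y^n$ be the flow of the Stratonovich equation with fields $\varphi_nA_k$. For these fields, $G_{ik}$ is replaced by

$$\varphi_n^2G_{ik}+\varphi_n(\nabla\varphi_n\cdot A_k)A_i.$$

So for large $n$, Lemma 4 applies with $\Lambda=Cn^{2\beta}$. Since $\Lambda^2=o(n)$,

$$\big\|\sup|z^n-Y^n|\big\|_p\le Ce^{o(n)}\,2^{-n/8}\longrightarrow0.$$

The Itô coefficients of $Y^n$ have size $O(n^{2\beta})$, vanish outside $B_{n+2}$, and equal $(b,\sigma)$ on $B_n$. Let $E_n$ be the event that $Y^n$ moves some point by at least $n/4$ by time $1$. As in (4), $\mathbb P(E_n)$ decays faster than every power of $n$.

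Let $S=\sup|X|$ and $n\ge2r$. Outside $E_n$ we have $X=Y^n$ on $[0,1]\times B_r$, as in (5), and so $S<n$. It follows that $S$ has moments of all orders. Since $Y^n_t$ preserves $B_{n+2}$,

$$\sup|Y^n-X|\le(S+n+2)\,\mathbf 1_{E_n}.$$

By Cauchy–Schwarz, this tends to zero in $L^p$. ∎
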